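\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zeros of Beurling zeta functions]{On the number of zeros of Beurling zeta functions with well-behaved integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
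We consider the zeta function of a system of Beurling primes whose integers have counting function $Ax+O(x^{\theta})$ with $\theta<1/2$. For $\theta<\sigma<1/2$ we show that it has at least $T(\log T)^{-2\theta/(1-2\sigma)-o(1)}$ zeros with $\Re s>\sigma$ up to height $T$. For $\theta<1/34$ and $\sigma<1/2-9\theta$ we remove the logarithm: a positive proportion of all unit intervals contain the ordinate of such a zero. We assume nothing about the location of the zeros or the spacing of the integers, and no functional equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a sequence of real numbers $1<p_1\leq p_2\leq\dots$ tending to infinity. Following Beurling \cite{Be}, we call its terms \emph{primes}, and the elements of the free commutative monoid which they generate \emph{integers}. Different primes or integers may have the same numerical value, and they are always counted separately. Let $N_\cP(x)$ be the number of integers not exceeding $x$. Our only assumption is that
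\begin{equation}\label{eq:1.1}
N_\cP(x)=Ax+O(x^{\theta}),\quad x\geq 1,
\end{equation}
for some $A>0$ and $0\leq\theta<1/2$. The zeta function
\[
\zeta_\cP(s)=\sum_m m^{-s}=\prod_p(1-p^{-s})^{-1},\quad \Re s>1,
\]
then continues holomorphically to $\Re s>\theta$, apart from a simple pole at $s=1$. We write its zeros as $\rho=\beta+i\gamma$. For $\sigma>\theta$ let $N(\sigma,T)$ be the number of zeros with $\beta>\sigma$ and $0\leq\gamma\leq T$, and put
\[
N^*(\sigma,T)=\sharp\{j\in\Z\cap[0,T]:\ j\leq\gamma<j+1\text{ for some zero with }\beta>\sigma\}.
\]
Thus $N(\sigma,T+1)\geq N^*(\sigma,T)$.

Upper bounds for the number of zeros are well developed. One has $N(\sigma,T)=O(T\log T)$ for every $\sigma>\theta$ (see R\'ev\'esz \cite{Re}), and for $\sigma>(1+\theta)/2$ there are density estimates which save a power of $T$ (see Broucke \cite{Br} and the references there). In the opposite direction, Hilberdink \cite{Hi1} proved that $\zeta_\cP$ has infinitely many zeros with $\beta>\sigma$ for every $\sigma\in(\theta,1/2)$, and in \cite{Hi2} he bounded its Lindel\"of function from below. The restriction on $\theta$ is essential. Broucke, Debruyne and R\'ev\'esz \cite[Section 3]{BDR} constructed systems which satisfy \eqref{eq:1.1} for all $\theta>1/2$ and whose zeta functions have no zeros in $\Re s>0$.

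For the classical zeta functions, lower bounds for the number of zeros come from the functional equation. Here we ask how many zeros are forced by \eqref{eq:1.1} alone, and in particular whether they have positive density. We know of no earlier lower bound in this generality which goes beyond a power $T^{\delta}$ with $\delta<1$. Our first result covers the whole range of Hilberdink's theorem.

\begin{theo}\label{th:1}
Let $0\leq\theta<\sigma<1/2$ and $\delta>0$. Then for all sufficiently large $T$ we have
\begin{equation}\label{eq:1.2}
N^*(\sigma,T)\geq T(\log T)^{-\frac{2\theta}{1-2\sigma}-\delta}.
\end{equation}
\end{theo}

The rational primes show that no bound of this size holds for $\sigma>1/2$. In the proof we use a local explicit formula to see that a smoothed sum of $p^{-it}\log p$ over $p\leq y$ is small unless $t$ is near the ordinate of a zero with $\beta>\sigma$. On the other hand, the Gaussian mean square of this sum is at least the contribution of its diagonal terms. This comparison was used to find resonances in strips by Jakobson and Naud \cite{JN}, Naud \cite[Appendix]{JZ} and Petkov \cite{Pe}. Since $\zeta_\cP$ has polynomial growth, we may take $y$ to be a power of $\log T$.

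The logarithm in \eqref{eq:1.2} reflects a real difficulty. Condition \eqref{eq:1.1} allows about $x^\theta$ integers of size $x$ to coincide, so the numbers $\log p$ may satisfy many exact or approximate linear relations. A sum with such frequencies can have a large mean square and still be small on most of the line, as $(1+e^{it})^n$ is relative to its mean square. Our main result overcomes this for small $\theta$.

\begin{theo}\label{th:2}
Let $0\leq\theta<1/34$ and $\theta<\sigma<1/2-9\theta$. There exists $c>0$, depending only on $\theta$ and $\sigma$, such that for all sufficiently large $T$ we have
\begin{equation}\label{eq:1.3}
N^*(\sigma,T)\geq cT.
\end{equation}
\end{theo}

Since $N^*(\sigma,T)\leq T+1$, the order in \eqref{eq:1.3} is optimal. In particular, if \eqref{eq:1.1} holds for every $\theta>0$, then the zeros have positive lower density in every half-plane $\Re s>\sigma$ with $0<\sigma<1/2$.

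The proof rests on the following description of the relations among the primes. After a few primes are removed, the others fall into small classes. Under a suitable random shift of $t$, the phases in one class move together, while different classes behave independently up to the fourth moment.

\begin{prop}\label{pr:classes}
Let $\theta<\kappa<1/34$. Let $y$ be sufficiently large, put $K=y^{\kappa}$, and suppose that $\log T\geq 5K^8\log y$. Then there exist
\begin{itemize}
\item[(i)] a set $\cA$ of primes $p\leq y$ which omits at most $2yK^{-3}$ of them,
\item[(ii)] a partition of $\cA$ into classes $\cC$ with $\sharp\,\cC\leq 4y^{\theta}$,
\item[(iii)] a probability measure $\nu$ on $\R$ with $\nu\{|\tau|>2\sqrt T\}\leq 2y^{-5}$,
\end{itemize}
with the following property. For any complex numbers $c_p$ with $|c_p|\leq 1$, setting $V=\sum_{\cC}\big|\sum_{p\in\cC}c_p\big|^2$, we have
\begin{align}
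\Big|\int\Big|\sum_{p\in\cA}c_pp^{-i\tau}\Big|^2d\nu(\tau)-V\Big|&\leq 1,\label{eq:1.4}\\
\int\Big|\sum_{p\in\cA}c_pp^{-i\tau}\Big|^4d\nu(\tau)&\leq 2V^2+2y^2K^{-2}.\label{eq:1.5}
\end{align}
\end{prop}

The classes are found by an energy increment argument, as in Green's arithmetic regularity lemma \cite{Gr}, and $\nu$ plays the role of a regular Bohr set in the sense of Bourgain \cite{Bo}. The number of relations is bounded by forming long products of primes, a device familiar from Rudin's work on thin sets \cite{Ru}. For $c_p$ equal to $p^{-it}$ times a non-negative weight, we bound $V$ from below for a positive proportion of all $t$ by applying Jensen's inequality to each class separately.

\begin{rem}
We have not optimized the constants $34$ and $9$. We do not know whether \eqref{eq:1.3} holds for some $\sigma>\theta$ whenever $\theta<1/2$. Nor do we decide whether the upper bound $O(T\log T)$ for $N(\sigma,T)$ is attained by every system.
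\end{rem}

Section 2 contains four elementary lemmas. In Section 3 we prove the local explicit formula, and in Section 4 we deduce Theorems \ref{th:1} and \ref{th:2}. Proposition \ref{pr:classes}, which does not involve the zeros, is proved in the Appendix.

\section{Preliminaries}

The letter $p$ always denotes a prime and $m$ an integer of the system. We set $\Lambda(m)=\log p$ if $m$ is a power of $p$ with positive exponent, and $\Lambda(m)=0$ otherwise. Constants may depend on $\cP$ and on the fixed parameters $\theta,\sigma,\kappa,\ep$, but never on $y$, $T$ or $t$. By Beurling's prime number theorem \cite{Be}, \cite{DZ}, condition \eqref{eq:1.1} implies
\begin{equation}\label{eq:2.1}
\sharp\{p\leq x\}\sim\frac{x}{\log x},\quad x\to\infty.
\end{equation}
In particular, there are at most $y$ primes $p\leq y$ when $y$ is large.

\begin{lemm}\label{le:count}
There exists $C_0$ such that, for every $Y\geq1$ and every interval $I\subset\R$ of length at most $1/Y$,
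\[
\sharp\{m\leq Y:\ \log m\in I\}\leq C_0Y^{\theta}.
\]
\end{lemm}

\begin{proof}
Let $x\leq Y$ be the smallest value of these integers. By the mean value theorem they all lie in $[x,x+1]$, and \eqref{eq:1.1} gives $N_\cP(x+1)-N_\cP(x-0)=O(Y^{\theta})$.
\end{proof}

We will choose $t$ at random, according to one of the densities
\[
\frac{1}{\sqrt{2\pi}\,T}e^{-t^2/2T^2},\qquad \frac{T}{\pi(T^2+t^2)},
\]
which we call the Gaussian and the Cauchy law of scale $T$. Their characteristic functions are $e^{-T^2u^2/2}$ and $e^{-T|u|}$. Both are positive and at most $2e^{-T|u|}$.

\begin{lemm}\label{le:mean}
Let $t$ have one of these laws. Let $1\leq Y\leq T$, let $\mathcal B$ be a set of integers $m\leq Y$, and let $|c_m|\leq1$. Then
\[
\E\Big|\sum_{m\in\mathcal B}c_mm^{-it}\Big|^2\leq 8C_0Y^{\theta}\,\sharp\mathcal B.
\]
\end{lemm}

\begin{proof}
The left-hand side is at most $2\sum_{m,m'\in\mathcal B}e^{-T|\log m-\log m'|}$. For fixed $m$, cut the line into intervals of length $1/T$, starting from $\log m$. Lemma \ref{le:count} bounds the sum over $m'$ by $2C_0Y^{\theta}\sum_{l\geq0}e^{-l}\leq4C_0Y^\theta$.
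\end{proof}

The Cauchy law is useful because of the next inequality, in which the frequencies need not be separated.

\begin{lemm}\label{le:jensen}
Let $t$ have the Cauchy law of scale $T$. If $\lambda_1\leq\dots\leq\lambda_n$, $a_1>0$ and $a_2,\dots,a_n\geq0$, then
\[
\E\log\Big|\sum_{l=1}^na_le^{-it\lambda_l}\Big|\geq\log a_1.
\]
\end{lemm}

\begin{proof}
The entire function $g(z)=\sum_la_le^{-z(\lambda_l-\lambda_1)}$ is bounded for $\Re z\geq0$. The Cauchy density is the Poisson kernel of this half-plane at $z=T$. Hence $\E\log|g(it)|\geq\log g(T)\geq\log a_1$.
\end{proof}

Finally, we need the standard local estimates for $\zeta_\cP$ (compare \cite{Re}).

\begin{lemm}\label{le:local}
Let $\theta<\eta<1$ and $v\in\R$. There are $O(\log(|v|+2))$ zeros with $\beta\geq\eta$ and $v\leq\gamma\leq v+1$, and
\begin{equation}\label{eq:2.2}
\int_v^{v+1}\int_\eta^2\Big|\frac{\zeta_\cP'}{\zeta_\cP}(a+iu)\Big|\,da\,du=O(\log(|v|+2)).
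\end{equation}
\end{lemm}

\begin{proof}
Put $f(s)=(s-1)\zeta_\cP(s)$. The representation
\[
f(s)=As+s(s-1)\int_1^\infty(N_\cP(x)-Ax)x^{-s-1}dx
\]
gives $f(s)=O((1+|s|)^2)$ in every half-plane $\Re s\geq\eta'>\theta$. The Euler product gives $|f(2+iv)|\geq1/\zeta_\cP(2)$. Fix $2-\eta<r_1<r_2<2-\theta$. By the Jensen and Borel--Carath\'eodory inequalities (see \cite[Section 6.1]{MV}), $f$ has $O(\log(|v|+2))$ zeros in the disc $|s-2-iv|\leq r_2$, and
\[
\frac{f'}{f}(s)=\sum_{|\rho-2-iv|\leq r_2}\frac1{s-\rho}+O(\log(|v|+2)),\quad |s-2-iv|\leq r_1.
\]
The rectangle in \eqref{eq:2.2} is covered by a bounded number of discs of radius $r_1$ centred on $\Re s=2$. Since $1/|s|$ is locally integrable in the plane, both assertions follow.
\end{proof}

\section{Local explicit formula}

Fix $\theta<\sigma<1/2$ and $0<\ep<1$. Let $L\geq2$ be a rational integer and put $y=e^L$. Let $U_1,\dots,U_L$ be independent and uniformly distributed on $[0,\ep]$, and define
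\[
w(u)=\Prob(u+U_1+\dots+U_L\leq L).
\]
Then $0\leq w\leq1$, with $w(u)=1$ for $u\leq(1-\ep)L$ and $w(u)=0$ for $u\geq L$. For $\Re z>0$ we have
\[
W(z):=\int_\R w(u)e^{zu}du=\frac{y^z}{z}\Big(\frac{1-e^{-\ep z}}{\ep z}\Big)^L.
\]
The fraction in parentheses has modulus at most $\min(1,2/\ep|z|)$. Setting $h=2e/\ep$, we obtain
\begin{align}
|W(z)|&\leq y^{\Re z}\,|z|^{-1}\min(1,h/|z|)^2, &&\Re z>0,\label{eq:3.1}\\
|W(z)|&\leq |z|^{-1}(h/|z|)^L\leq h^2|z|^{-3}, &&0<\Re z\leq1,\ |z|\geq h.\label{eq:3.2}
\end{align}
The point of this choice of $w$ is that $h$ does not depend on $L$. Introduce
\[
\Psi(t)=\sum_m\Lambda(m)w(\log m)m^{-it},
\]
and let $\cZ\subset\R$ be the closed $h$-neighborhood of the set consisting of $0$ and the ordinates of the zeros with $\beta>\sigma$. The zeros are symmetric with respect to the real axis, so for $T>0$ the Lebesgue measure of $\cZ$ satisfies
\begin{equation}\label{eq:3.3}
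\big|\cZ\cap[-T,T]\big|\leq2(2h+1)\big(N^*(\sigma,T+h)+1\big).
\end{equation}

\begin{prop}\label{pr:explicit}
There exists $C_1$, independent of $L$, such that
\begin{equation}\label{eq:3.4}
|\Psi(t)|\leq C_1y^{\sigma}\log(|t|+2),\quad t\in\R\setminus\cZ.
\end{equation}
\end{prop}

\begin{proof}
By Laplace inversion,
\[
\Psi(t)=-\frac1{2\pi i}\int_{\Re z=2}\frac{\zeta_\cP'}{\zeta_\cP}(z+it)W(z)\,dz.
\]
Fix $\eta\in(\theta,\sigma)$. By \eqref{eq:2.2}, there are horizontal segments $[\eta,2]+iv$, with $v\to\pm\infty$, on which the integral of $|\zeta'_\cP/\zeta_\cP|$ is $O(\log|v|)$. Using these segments and \eqref{eq:3.1} to move the contour, we get, for almost every $a\in[\eta,\sigma]$,
\begin{equation}\label{eq:3.5}
\Psi(t)=W(1-it)-\sum_{\beta>a}W(\rho-it)-\frac1{2\pi i}\int_{\Re z=a}\frac{\zeta_\cP'}{\zeta_\cP}(z+it)W(z)\,dz.
\end{equation}
For $\eta\leq\Re z\leq\sigma$, estimate \eqref{eq:3.1} gives $W(z)=O(y^\sigma(1+|\Im z|)^{-3})$. By Lemma \ref{le:local}, the zeros with $a<\beta\leq\sigma$ therefore contribute $O(y^\sigma\log(|t|+2))$. The same bound holds for the average over $a\in[\eta,\sigma]$ of the modulus of the integral in \eqref{eq:3.5}. If $t\notin\cZ$, then \eqref{eq:3.2} applies to the pole and to all zeros with $\beta>\sigma$, and these terms contribute $O(\log(|t|+2))$. Averaging \eqref{eq:3.5} over $a$ gives \eqref{eq:3.4}.
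\end{proof}

\section{Strips with many zeros}

In view of \eqref{eq:3.3} and \eqref{eq:3.4}, it is enough to show that $|\Psi|$ is large on a set of large measure. In both proofs $L$ tends to infinity with $T$, and all inequalities are asserted for sufficiently large $T$.

\begin{proof}[Proof of Theorem \ref{th:1}]
Fix $\ep>0$ with $\alpha:=1/2-\sigma-2\ep>0$. Let $L$ be the least rational integer with $y^{\alpha}\geq\log T$, so that $y=O((\log T)^{1/\alpha})$. Let $t$ have the Gaussian law of scale $T$. All terms in the expansion of $\E|\Psi(t)|^2$ are non-negative, so \eqref{eq:2.1} yields
\begin{equation}\label{eq:4.1}
\E|\Psi(t)|^2\geq\sum_{p\leq y^{1-\ep}}(\log p)^2\geq2y^{1-2\ep}.
\end{equation}
Fix a rational integer $k\geq2$ with $(\theta+3\ep)/(k-1)\leq\ep$. The Dirichlet polynomial $\Psi^k$ is supported on integers $m\leq y^k\leq T$. Its coefficient at $m$ is at most
\[
\Big(\sum_{d\mid m}\Lambda(d)\Big)^k=(\log m)^k\leq(kL)^k.
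\]
Lemma \ref{le:mean} and \eqref{eq:1.1} now give
\begin{equation}\label{eq:4.2}
\E|\Psi(t)|^{2k}\leq y^{k(1+\theta+\ep)}.
\end{equation}
Let $\varpi$ be the probability that $|\Psi(t)|\geq y^{1/2-\ep}$. By \eqref{eq:4.1}, this event contributes at least $y^{1-2\ep}$ to the second moment. H\"older's inequality and \eqref{eq:4.2} imply
\[
y^{1-2\ep}\leq y^{1+\theta+\ep}\varpi^{1-1/k},
\]
and hence $\varpi\geq y^{-\theta-4\ep}$.

We have $\Prob(|t|>LT)\leq2e^{-L^2/2}\leq\varpi/2$, and the density of $t$ is at most $1/(2T)$. Thus there is a subset of $[-LT,LT]$ of measure at least $Ty^{-\theta-4\ep}$ on which
\[
|\Psi(t)|\geq y^{1/2-\ep}\geq y^{\sigma+\ep}\log T.
\]
By Proposition \ref{pr:explicit} this subset lies in $\cZ$. So \eqref{eq:3.3} gives
\[
N^*(\sigma,LT+h)\geq c_1T(\log T)^{-(\theta+4\ep)/\alpha}
\]
with $c_1>0$. Given a large $T'$, apply this with $T=T'(\log T')^{-\ep}$. Since $L=O(\log\log T)$, we have $LT+h\leq T'$. As $\ep\to0$, the exponent $\ep+(\theta+4\ep)/\alpha$ tends to $2\theta/(1-2\sigma)$, and \eqref{eq:1.2} follows.
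\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Choose $\ep>0$, depending only on $\theta$ and $\sigma$, so that $\kappa=\theta+4\ep$ satisfies
\begin{equation}\label{eq:4.3}
\kappa<1/34,\qquad\sigma+9\kappa<1/2.
\end{equation}
Put $K=y^\kappa$, and let $L$ be the largest rational integer with $5K^8L\leq\log T$. Then
\begin{equation}\label{eq:4.4}
\log T=O(K^8L).
\end{equation}
Take $\cA$, the classes $\cC$ and $\nu$ from Proposition \ref{pr:classes}. Set $a_p=w(\log p)\log p\in[0,L]$ and
\[
X(t)=\sum_{p\in\cA}a_pp^{-it},\qquad X_\cC(t)=\sum_{p\in\cC}a_pp^{-it},\qquad V(t)=\sum_\cC|X_\cC(t)|^2.
\]
From now on $t$ has the Cauchy law of scale $T$. We first bound $V(t)$ from below.

\begin{lemm}\label{le:variance}
We have $\Prob\big(V(t)\geq y^{1+\ep}K^{-1}\big)\geq\ep$.
\end{lemm}

\begin{proof}
By \eqref{eq:2.1} and the inequality $K^3\geq y^{12\ep}$, the set $\cA$ contains at least $y^{1-\ep}/(3L)$ primes $p\leq y^{1-\ep}$. Let $\cC_1,\dots,\cC_n$ be the classes which contain such a prime. Since $\sharp\,\cC\leq4y^\theta$, we have $n\geq y^{1-\theta-2\ep}$. A smallest prime $p$ of $\cC_l$ has $a_p=\log p\geq\log p_1$, so Lemma \ref{le:jensen} gives $\E\log|X_{\cC_l}(t)|\geq\log\log p_1$. By the inequality between the arithmetic and geometric means,
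\[
\E\log V(t)\geq\log n+\frac2n\sum_{l=1}^n\E\log|X_{\cC_l}(t)|\geq(1-\theta-2\ep)L-O(1).
\]
On the other hand, for every $t$,
\[
V(t)\leq L^2\sum_\cC(\sharp\,\cC)^2\leq y^{1+\theta+\ep}.
\]
Let $\varpi$ be the probability in the statement, and note that $y^{1+\ep}K^{-1}=y^{1-\theta-3\ep}$. The last two estimates imply
\[
1-\theta-2\ep-o(1)\leq\varpi(1+\theta+\ep)+(1-\varpi)(1-\theta-3\ep).
\]
Therefore $\varpi\geq(\ep-o(1))/(2\theta+4\ep)\geq\ep$.
\end{proof}

Fix $t$ with $V(t)\geq y^{1+\ep}K^{-1}$. Apply \eqref{eq:1.4} and \eqref{eq:1.5} with $c_p=a_pp^{-it}/L$. Since $L^4y^2K^{-2}=o(V(t)^2)$, we obtain, uniformly for such $t$,
\[
\int|X(t+\tau)|^2d\nu=(1+o(1))V(t),\qquad\int|X(t+\tau)|^4d\nu\leq(2+o(1))V(t)^2.
\]
The Paley--Zygmund inequality states that $\Prob(Z\geq\E Z/2)\geq(\E Z)^2/(4\,\E Z^2)$ for $Z\geq0$. It gives
\[
\nu\{\tau:\ |X(t+\tau)|^2\geq V(t)/3\}\geq1/9.
\]
Now let $\tau$ have the law $\nu$ and be independent of $t$. By Lemma \ref{le:variance}, the event $|X(t+\tau)|^2\geq y^{1+\ep}/(3K)$ has probability at least $\ep/9$. A translation by at most $2\sqrt T$ changes the Cauchy law by $O(T^{-1/2})$ in total variation. By property (iii), the laws of $t+\tau$ and $t$ are therefore at distance $o(1)$, and
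\begin{equation}\label{eq:4.5}
\Prob\big(|X(t)|^2\geq y^{1+\ep}/(3K)\big)\geq\ep/10.
\end{equation}

Next we pass from $X$ to $\Psi$. The difference $\Psi-X$ involves at most $2yK^{-3}$ primes and $O(L\sqrt y)$ higher prime powers, with coefficients at most $L$. By Lemma \ref{le:mean},
\[
\E|\Psi(t)-X(t)|^2=O(L^2y^{1+\theta}K^{-3})=O(yK^{-2}).
\]
Thus $|\Psi(t)-X(t)|^2\leq y/K$ with probability $1-o(1)$. Put $B=20/\ep$, so that $\Prob(|t|>BT)\leq2/(\pi B)<\ep/30$. Together with \eqref{eq:4.5}, this shows that with probability at least $\ep/20$ we have
\begin{equation}\label{eq:4.6}
|t|\leq BT,\qquad|\Psi(t)|\geq\tfrac12y^{(1+\ep)/2}K^{-1/2}.
\end{equation}
The density of $t$ is at most $1/(\pi T)$, so \eqref{eq:4.6} holds on a set of measure at least $\ep T/7$.

For $|t|\leq BT$ outside $\cZ$, Proposition \ref{pr:explicit}, \eqref{eq:4.4} and \eqref{eq:4.3} give
\[
|\Psi(t)|=O(y^\sigma K^8L)=O(y^{1/2}K^{-1}L),
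\]
which is incompatible with \eqref{eq:4.6}. Consequently $|\cZ\cap[-BT,BT]|\geq\ep T/7$, and \eqref{eq:3.3} yields
\[
N^*(\sigma,BT+h)+1\geq\frac{\ep T}{14(2h+1)}.
\]
This holds for all large $T$, and $B$ and $h$ depend only on $\ep$. Hence \eqref{eq:1.3} is proved.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theprop}{A.\arabic{prop}}
\setcounter{equation}{0}
\setcounter{prop}{0}

This Appendix contains the proof of Proposition \ref{pr:classes}. All primes below are at most $y$, and $y$ is sufficiently large. We write $\lambda_p=\log p$, and use the letters $q,p',q'$ for primes as well. Introduce the parameters
\[
b=\lceil4y^\theta\rceil,\quad\Delta=yK^{-3},\quad J=\lceil2bK^3\rceil,\quad H=\lceil y^6\rceil,\quad k=\lceil K^8\rceil.
\]
We will use repeatedly that $K^{34}\leq y$ and that $K/y^\theta$ is a positive power of $y$. For $u_1,\dots,u_d\in\R$ and a rational integer $M\geq1$, consider the symmetric set
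\[
G(u_1,\dots,u_d;M)=\Big\{\sum_{i=1}^dn_iu_i+\xi:\ n_i\in\Z,\ |n_i|\leq M,\ |\xi|\leq\frac M{\sqrt T}\Big\}.
\]
Call it \emph{admissible} if $0\leq d\leq J$ and $M\leq H^{2J}$. We say that a prime $p$ lies in a subset of $\R$ if $\lambda_p$ does, and we write $kG$ for the $k$-fold sumset of $G$.

\begin{lemm}\label{le:A1}
Let $G$ be admissible. Then for $x\in\R$ and $l\in\{k,2k\}$,
\begin{equation}\label{eq:A.1}
\sharp\{m\leq y^l:\ \log m\in x+kG\}<4^ky^{l\theta}.
\end{equation}
Moreover, there is a set $\mathcal U$ of at most $kb$ primes such that every translate of $G$ contains fewer than $b$ primes outside $\mathcal U$, and
\begin{equation}\label{eq:A.2}
\sharp\{(p,q):\ \lambda_p-\lambda_q\in G\}\leq2yb.
\end{equation}
\end{lemm}

\begin{proof}
The set $kG$ is covered by $(2kM+1)^d$ intervals of length $2kM/\sqrt T$. We have
\[
J\log(2kM+1)=O(J^2\log y)=o(k).
\]
So there are at most $e^k$ intervals. Their length is at most $e^k/\sqrt T\leq y^{-2k}$, because $\log T\geq5K^8\log y$. By Lemma \ref{le:count}, the left-hand side of \eqref{eq:A.1} is at most $C_0e^ky^{l\theta}<4^ky^{l\theta}$.

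Choose a maximal family of disjoint sets of $b$ primes, each set lying in some translate of $G$. If there were $k$ such sets, we could form $b^k\geq4^ky^{k\theta}$ different integers by taking one prime from each of them. These integers are at most $y^k$, and their logarithms lie in one translate of $kG$, contrary to \eqref{eq:A.1}. Thus the union $\mathcal U$ of the family has at most $kb$ elements. By maximality it has the stated property.

In \eqref{eq:A.2} there are at most $yb$ pairs with $q\notin\mathcal U$. Every translate of $G$ contains at most $2kb$ primes, so there are at most $2k^2b^2\leq yb$ pairs with $q\in\mathcal U$.
\end{proof}

We now construct the classes. Define inductively
\[
G_j=G(u_1,\dots,u_j;H^{2j}),\quad 0\leq j\leq J,
\]
where for $j\geq1$ the number $u_j$ is chosen to maximize the number of pairs $(p,q)$ with $\lambda_p-\lambda_q\in G_j$. The sets $G_j$ increase, and by \eqref{eq:A.2} the number of pairs never exceeds $2yb\leq J\Delta$. Hence for some $j<J$ it grows by at most $\Delta$ in passing from $G_j$ to $G_{j+1}$. Fix this $j$, put $M=H^{2j}$ and $R=HM$, and consider the admissible sets
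\[
G=G_j,\qquad G^{\circ}=G(u_1,\dots,u_j;R),\qquad G^+=G(u_1,\dots,u_j;HR).
\]
They satisfy $G+G\subset G^\circ$ and $G^\circ+G^\circ\subset G^+$. For any $x\in\R$, the set $G(u_1,\dots,u_j,x;HR)$ contains both $G$ and $x+G^+$. The choice of $u_{j+1}$ therefore implies
\begin{equation}\label{eq:A.3}
\sharp\{(p,q):\ \lambda_p-\lambda_q\in(x+G^+)\setminus G\}\leq\Delta,\quad x\in\R.
\end{equation}

Remove every prime $p$ for which $\lambda_p-\lambda_q\in G^+\setminus G$ for some $q$. Remove also the set $\mathcal U$ which Lemma \ref{le:A1} associates with $G^+$. Let $\cA$ be the set of remaining primes. At most $\Delta+kb\leq2\Delta$ primes were removed, which is property (i).

For $p,q\in\cA$ write $p\sim q$ if $\lambda_p-\lambda_q\in G$. By construction,
\begin{equation}\label{eq:A.4}
p\sim q\iff\lambda_p-\lambda_q\in G^+,\qquad p,q\in\cA.
\end{equation}
Since $G+G\subset G^+$, this is an equivalence relation. Every translate of $G^+$ contains fewer than $b$ primes of $\cA$. In particular, the equivalence classes satisfy (ii).

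Let $\cQ$ be the set of quadruples $(p,q,p',q')\in\cA^4$ such that
\begin{equation}\label{eq:A.5}
\lambda_p+\lambda_q-\lambda_{p'}-\lambda_{q'}\in G^\circ
\end{equation}
and neither of $p,q$ is equivalent to either of $p',q'$. The main step is to show that $\cQ$ is small.

\begin{lemm}\label{le:A2}
We have $\sharp\cQ\leq y^2K^{-2}$.
\end{lemm}

\begin{proof}
We begin with the bound
\begin{equation}\label{eq:A.6}
r(x):=\sharp\{(p,q)\in\cA^2:\ \lambda_p+\lambda_q\in x+G^+\}\leq K^{11},\quad x\in\R.
\end{equation}
A prime occurs in at most $2b$ of these pairs, so we can select $n\geq r(x)/(4b)$ of them, no two having a prime in common. If $n\geq k$, the products of $k$ selected pairs give $\binom nk\geq(n/k)^k$ different integers $m\leq y^{2k}$ with $\log m\in kx+kG^+$. By \eqref{eq:A.1} we get $n\leq4ky^{2\theta}$, and this is also true if $n<k$. Thus $r(x)\leq16kby^{2\theta}\leq K^{11}$.

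Suppose that $\sharp\cQ>y^2K^{-2}$. By \eqref{eq:A.6}, at most $2yK^{11}$ quadruples have $p=q$ or $p'=q'$. Deleting them leaves a set $\cQ'$ of quadruples with four distinct entries, and
\begin{equation}\label{eq:A.7}
\sharp\cQ'\geq\tfrac12y^2K^{-2}.
\end{equation}

Choose an element of $\cQ'$ uniformly at random, and fix $x\in\R$. We claim that the following hold.
\begin{itemize}
\item[(a)] A prescribed entry lies in $x+G^\circ$ with probability at most $K^{14}/y$.
\item[(b)] For two prescribed entries and prescribed signs, the signed sum of their logarithms lies in $x+G^\circ$ with probability at most $2K^{-4}$.
\end{itemize}
Call $(p,q)$ and $(p',q')$ the two sides of the quadruple. In (a) there are at most $b$ choices for the entry, $y$ choices for the other entry on its side, and $K^{11}$ choices for the opposite side. By \eqref{eq:A.7}, the probability is at most $2bK^{13}/y\leq K^{14}/y$.

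For (b) we distinguish three cases. If the signs are equal, there are at most $K^{11}$ choices for the two entries, $y$ for a third entry and $b$ for the last one. If the signs are opposite and the entries are on the same side, there are at most $yb$ choices for that side and $K^{11}$ for the other. In both cases the probability is at most $K^{14}/y\leq K^{-4}$. In the remaining case we may assume by symmetry that the condition is $\lambda_p-\lambda_{p'}\in x+G^\circ$. Then \eqref{eq:A.5} gives $\lambda_{q'}-\lambda_q\in x+G^+$. Neither difference belongs to $G$, since $p\not\sim p'$ and $q\not\sim q'$. By \eqref{eq:A.3} there are at most $\Delta^2$ such quadruples, and $\Delta^2/\sharp\cQ'\leq2K^{-4}$. This proves the claim.

Now choose a sequence of $k$ elements of $\cQ'$, independently and uniformly. By (a), two of its $4k$ entries are the same prime with probability at most
\[
(4k)^2K^{14}/y=O(K^{-4}).
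\]
Let $F$ be the number of elements of $\cQ'$ all of whose entries occur among these $4k$ primes. Then $F$ is at most the number of ordered quadruples of distinct positions in the sequence whose entries satisfy \eqref{eq:A.5}. The quadruples of positions are of three kinds.
\begin{itemize}
\item All four positions belong to one term of the sequence. There are $24k$ of these.
\item Some term supplies exactly one position. There are $O(k^4)$ of these. Conditioning on the other terms and using (a), we see that each satisfies \eqref{eq:A.5} with probability at most $K^{14}/y$.
\item Two terms supply two positions each. There are $O(k^2)$ of these, and by (b) each satisfies \eqref{eq:A.5} with probability at most $2K^{-4}$.
\end{itemize}
Since $k=\lceil K^8\rceil$ and $K^{34}\leq y$, it follows that $\E F=O(k^2K^{-4})$. By Markov's inequality there is an absolute constant $C_2$ such that at least $\frac13(\sharp\cQ')^k$ sequences have distinct entries and satisfy $F\leq C_2k^2K^{-4}$.

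To such a sequence $(p^{(l)},q^{(l)},p'^{(l)},q'^{(l)})_{l\leq k}$ we attach the integers
\[
m=\prod_{l=1}^kp^{(l)}q^{(l)},\qquad m'=\prod_{l=1}^kp'^{(l)}q'^{(l)}.
\]
The integer $m$ is a product of $2k$ distinct primes, so there are at most $(ey/2k)^{2k}$ possibilities for it. Since $m'\leq y^{2k}$ and $\log m'\in\log m+kG^\circ$, estimate \eqref{eq:A.1} leaves at most $4^ky^{2k\theta}$ possibilities for $m'$. The pair $(m,m')$ determines the set of $4k$ primes. Each term of the sequence is one of the $F$ elements of $\cQ'$ supported on this set, so at most $(C_2k^2K^{-4})^k$ of our sequences give the same pair. Consequently,
\[
\tfrac13(\sharp\cQ')^k\leq\Big(\frac{ey}{2k}\Big)^{2k}4^ky^{2k\theta}\big(C_2k^2K^{-4}\big)^k.
\]
Taking $k$-th roots, we find
\[
\sharp\cQ'=O(y^{2+2\theta}K^{-4})=o(y^2K^{-2}),
\]
which contradicts \eqref{eq:A.7}.
\end{proof}

It remains to construct the measure. Write $\hat\nu(u)=\int e^{-i\tau u}d\nu(\tau)$.

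\begin{lemm}\label{le:A3}
There is a probability measure $\nu$ on $\R$ such that $0\leq\hat\nu\leq1$ everywhere, $\hat\nu=0$ outside $G^\circ$, and $\hat\nu\geq1-y^{-5}$ on $G+G$.
\end{lemm}

\begin{proof}
Put
\[
f(x)=\sum_{0\leq n_1,\dots,n_j<R}\mathbf 1_{[0,R/\sqrt T)}\Big(x-\sum_{i=1}^jn_iu_i\Big),\qquad d\nu=\frac{|\hat f(\tau)|^2}{2\pi\|f\|^2}\,d\tau,
\]
where $\|\cdot\|$ is the norm of $L^2(\R)$. Write $f_u=f(\cdot-u)$. By Plancherel's theorem,
\[
\hat\nu(u)=\frac{\langle f,f_u\rangle}{\|f\|^2}=1-\frac{\|f_u-f\|^2}{2\|f\|^2}.
\]
Since $f\geq0$ and the differences of points of its support lie in $G^\circ$, the first two assertions follow.

Let $v=nu_i$ with $1\leq n\leq2M$, and let $g\geq0$ be the part of the sum defining $f$ in which $n_i<n$. Then $f_v-f=g_{Ru_i}-g$, so $\|f_v-f\|^2\leq2\|g\|^2$. Also $f\geq\sum_{0\leq l<\lfloor H/2\rfloor}g_{lv}$, so $\|f\|^2\geq\lfloor H/2\rfloor\|g\|^2$. Hence
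\begin{equation}\label{eq:A.8}
\|f_v-f\|^2\leq\frac{2\|f\|^2}{\lfloor H/2\rfloor}.
\end{equation}
The same argument proves \eqref{eq:A.8} for $0<v\leq2M/\sqrt T$, where now $g$ is obtained from $f$ by replacing the interval $[0,R/\sqrt T)$ with $[0,v)$. The left-hand side of \eqref{eq:A.8} is even in $v$. Every $u\in G+G$ is a sum of at most $j+1\leq J$ numbers $\pm v$ of these two types. The triangle inequality gives $1-\hat\nu(u)\leq J^2/\lfloor H/2\rfloor\leq y^{-5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:classes}]
Properties (i) and (ii) were checked above. Since $[-T^{-1/2},T^{-1/2}]\subset G$, the truncation inequality for characteristic functions gives
\[
\nu\{|\tau|>2\sqrt T\}\leq\sqrt T\int_{|u|\leq T^{-1/2}}(1-\hat\nu(u))\,du\leq2y^{-5},
\]
which is (iii).

The integral in \eqref{eq:1.4} equals $\sum_{p,q\in\cA}c_p\bar c_q\,\hat\nu(\lambda_p-\lambda_q)$. By \eqref{eq:A.4} and Lemma \ref{le:A3}, the terms with $p\not\sim q$ vanish. Replacing $\hat\nu$ by $1$ in the other terms gives $V$, with a total error of at most $y^2\cdot y^{-5}$. This proves \eqref{eq:1.4}.

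The integral in \eqref{eq:1.5} equals
\[
\sum_{p,q,p',q'\in\cA}c_pc_q\bar c_{p'}\bar c_{q'}\,\hat\nu(\lambda_p+\lambda_q-\lambda_{p'}-\lambda_{q'}),
\]
and only the quadruples satisfying \eqref{eq:A.5} contribute. By Lemma \ref{le:A2}, those in $\cQ$ contribute at most $y^2K^{-2}$ in modulus. If \eqref{eq:A.5} holds and, say, $p\sim p'$, then $\lambda_q-\lambda_{q'}\in G^\circ+G\subset G^+$, so $q\sim q'$ by \eqref{eq:A.4}. The remaining quadruples are therefore exactly those with
\[
p\sim p',\ q\sim q'\qquad\text{or}\qquad p\sim q',\ q\sim p'.
\]
For these the argument of $\hat\nu$ lies in $G+G$, and we may replace $\hat\nu$ by $1$ with a total error of at most $y^4\cdot y^{-5}$. By inclusion and exclusion, the resulting sum is
\[
2V^2-\sum_\cC\Big|\sum_{p\in\cC}c_p\Big|^4\leq2V^2.
\]
This proves \eqref{eq:1.5}.
\end{proof}

\end{document}
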